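\documentclass[a4paper,reqno,oneside]{amsart}

\usepackage{fullpage}
\usepackage{amsthm,amssymb,amsmath,mathtools}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,{\rm d}}

\title[Higher criticality transitions]{Higher criticality transitions and optimal Hardy inequalities for all positive powers of the discrete Laplacian on the half line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
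The power $(-\Delta)^\alpha$ of the discrete Laplacian on $\ell^2(\N)$ is known to be subcritical exactly when $\alpha<3/2$, and optimal Hardy weights are known in this range. We show that $3/2$ is the first of infinitely many transition points: with Dirichlet conditions at any $j$ sites, $(-\Delta)^\alpha$ is subcritical if and only if $\alpha<2j+3/2$. For every $\alpha>0$, we find an explicit optimal Hardy weight under the least possible number of such conditions, together with the sharp Hardy constant. A logarithmic correction appears at the transition points. For $\alpha>1/2$, we characterize all Hardy weights up to a constant factor. As an application, we count exactly the negative eigenvalues which a weak potential of arbitrary sign creates in $\ell^2(\N)$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Physical motivation}
A quantum particle on a line or in a plane is bound by every attractive well, however shallow, whereas in space the well must be deep enough. The free Hamiltonian is called \emph{critical} in the first situation and \emph{subcritical} in the second, where stability is expressed by the Hardy inequality. Criticality is caused by zero modes: in low dimensions, the constant function is a local limit of states with arbitrarily small energy.

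Gerhat, Krej\v ci\v r\'ik, and \v Stampach~\cite{GKS} discovered a transition of this kind on the discrete half line, driven by the order of the operator instead of the dimension. They proved that $(-\Delta)^\alpha$ on $\ell^2(\N)$ is critical precisely for $\alpha\ge3/2$. For $\alpha=2$ there is a mechanical explanation. The form of $\Delta^2$ is the bending energy of a chain hinged at the origin, and a rotation about the hinge costs nothing. One additional pin prevents the rotation.

This picture raises two questions for a general power. How many pins are needed to restore stability, and how stable is the pinned system? We answer both for all $\alpha>0$. The answer to the first one is a sequence of transitions at $3/2,\,7/2,\,11/2,\dots$:
\begin{center}
$(-\Delta)^\alpha$ pinned at $j$ sites of $\N$ is subcritical if and only if $\alpha<2j+3/2$.
\end{center}
The answer to the second one is an optimal Hardy inequality.

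\subsection{Mathematical formulation}
For a complex sequence $u$ indexed by $\N=\{1,2,\dots\}$, put
\[
(\Delta u)_n:=u_{n+1}-2u_n+u_{n-1},\quad n\in\N,\qquad u_0:=0.
\]
On $\ell^2(\N)$, the operator $-\Delta$ is bounded and non-negative. For $\alpha>0$, we define its power by the spectral theorem and write
\[
Q[u]:=\langle u,(-\Delta)^\alpha u\rangle .
\]
Given a finite set $F\subset\N$, let $\ell^2_F$ be the space of all $u\in\ell^2(\N)$ vanishing on $F$. A sequence $V\ge0$ on $\N\setminus F$ is a \emph{Hardy weight on $\ell^2_F$} if
\begin{equation}\label{eq:hardy}
Q[u]\ge\sum_{n\notin F}V_n|u_n|^2,\quad u\in\ell^2_F.
\end{equation}
We call $(-\Delta)^\alpha$ \emph{subcritical on $\ell^2_F$} if a non-zero Hardy weight exists, and \emph{critical} otherwise. In the spirit of~\cite{DFP,KPP,SW-Dir}, a Hardy weight $V$ is \emph{optimal} if it has the following properties.
\begin{enumerate}[label=(O\arabic*)]
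\item \emph{Criticality:} the only Hardy weight $\widetilde V\ge V$ is $V$ itself.
\item \emph{Non-attainability:} inequality~\eqref{eq:hardy}, extended to the completion of $\ell^2_F$ in the norm $Q^{1/2}$, is strict for every non-zero element.
\item \emph{Optimality near infinity:} for all $M\in\N$ and $\delta>0$, there is $u\in\ell^2_F$ with finite support in $[M,\infty)$ such that $Q[u]<(1+\delta)\sum_nV_n|u_n|^2$.
\end{enumerate}

For $F=\emptyset$, the problem of finding critical weights was posed in~\cite{GKS}. It was solved by Das and de la Fuente-Fern\'andez~\cite{DF} for $\alpha\le1$, and by \v Stampach and Waclawek~\cite{SW-Dir} for $1<\alpha<3/2$. We are not aware of a Hardy inequality for $Q$ with a sharp constant for any non-integer $\alpha\ge3/2$.

We state our theorems in Subsection~\ref{subsec:main} and compare them with earlier work in Subsection~\ref{subsec:lit}. Section~\ref{sec:prelim} constructs a positive Green kernel at zero energy for every $\alpha>0$, and Section~\ref{sec:proofs} derives the theorems from it. Negative eigenvalues are counted in Section~\ref{sec:ev}. Two estimates involving the Gamma function are left to the appendix.

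\subsection{Main results}\label{subsec:main}
The case $F=\emptyset$ of our first theorem is~\cite[Thm.~1.1]{GKS}.

\begin{theorem}\label{thm:1}
Let $\alpha>0$ and let $F\subset\N$ be finite. Then $(-\Delta)^\alpha$ is critical on $\ell^2_F$ if and only if $\alpha\ge2|F|+3/2$.
\end{theorem}

See Subsection~\ref{subsec:p1} for the proof. The least number of Dirichlet conditions which yields subcriticality is thus the integer $k=k(\alpha)\ge0$ determined by
\begin{equation}\label{eq:k}
2k-\tfrac12\le\alpha<2k+\tfrac32 .
\end{equation}
We keep this notation throughout, and call $\alpha$ a \emph{threshold} if $\alpha=2k-1/2$.

Let $\Pp=\Pp_k$ be the $k$-dimensional space of odd polynomials of degree less than $2k$, regarded as sequences on $\N$. Since its elements have the form $n\tilde p(n^2)$ with $\deg\tilde p<k$, interpolation in $\Pp$ at any $k$ sites is uniquely solvable. We denote by $\Pi u=\Pi_ku$ the element of $\Pp$ which agrees with $u$ at $1,\dots,k$. For instance, $\Pi u=0$ if $\alpha<3/2$, and $(\Pi u)_n=nu_1$ if $3/2\le\alpha<7/2$.

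Our weights are built from the following meromorphic functions of $s$:
\begin{equation}\label{eq:rho}
\varphi_s(n):=\frac{n\,\Gamma(n-1+s)}{\Gamma(n+2-s)},\qquad
c_s:=\frac{4^{1-s}\,\Gamma(3/2-s)}{\sqrt\pi\,\Gamma(s)},\qquad
\rho_s(n):=c_s\varphi_s(n).
\end{equation}
We further set
\begin{equation}\label{eq:gamma}
a:=\frac{3-2\alpha}4,\qquad b:=\frac{3+2\alpha}4,\qquad
\gamma_\alpha:=4^\alpha\frac{\Gamma^2(b)}{\Gamma^2(a)}=\frac{\Gamma^2(\alpha+1/2)}{\pi}\,(1+\sin\pi\alpha).
\end{equation}
The last equality follows from the reflection and duplication formulas. Note that $\gamma_\alpha$ vanishes exactly at the thresholds. If $\alpha$ is not a threshold, we define
\begin{equation}\label{eq:W}
W_n:=\gamma_\alpha\,\frac{\varphi_a(n)}{\varphi_b(n)-(\Pi\varphi_b)_n},\quad n>k.
\end{equation}
If $\alpha$ is a threshold, we fix any $\tau\in(0,1/4]$ and define
\begin{equation}\label{eq:Wthr}
W_n:=\frac{\displaystyle(-1)^k\int_0^\tau\rho_{1-k-\eps}(n)\,\eps^{-1/2}\dd\eps}
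{\displaystyle\sum_{m=1}^{n-k}\binom{n-m+k-1}{2k-1}\int_0^\tau\rho_{1/2-\eps}(m)\,\eps^{-1/2}\dd\eps},\quad n>k.
\end{equation}
The next theorem is the central result of the paper.

\begin{theorem}\label{thm:2}
For every $\alpha>0$, the sequence $W$ is strictly positive and
\begin{equation}\label{eq:main}
\langle u,(-\Delta)^\alpha u\rangle\ge\sum_{n>k}W_n\,|u_n-(\Pi u)_n|^2,\quad u\in\ell^2(\N).
\end{equation}
Moreover, $W$ is an optimal Hardy weight on $\ell^2_{\{1,\dots,k\}}$.
\end{theorem}

The proof occupies Subsection~\ref{subsec:p2}. In Subsection~\ref{subsec:p3}, we deduce inequalities of the classical form.

\begin{theorem}\label{thm:3}
Let $\alpha>0$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $\alpha$ is not a threshold, then $W_n\sim\gamma_\alpha n^{-2\alpha}$ as $n\to\infty$, and $W_n>\gamma_\alpha n^{-2\alpha}$ for all $n>k$. Hence
\[
\langle u,(-\Delta)^\alpha u\rangle\ge\gamma_\alpha\sum_{n>k}\frac{|u_n-(\Pi u)_n|^2}{n^{2\alpha}},\quad u\in\ell^2(\N).
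\]
\item If $\alpha$ is a threshold, then $W_n\sim\kappa_\alpha n^{-2\alpha}\ln^{-2}n$ with $\kappa_\alpha:=\frac\pi8\Gamma^2(\alpha+1/2)$, and there is $\lambda=\lambda(\alpha)\ge1$ such that
\[
\langle u,(-\Delta)^\alpha u\rangle\ge\kappa_\alpha\sum_{n>k}\frac{|u_n-(\Pi u)_n|^2}{n^{2\alpha}\ln^2(\lambda n)},\quad u\in\ell^2(\N).
\]
\end{enumerate}
The constants $\gamma_\alpha$ and $\kappa_\alpha$ cannot be increased, whatever the value of $\lambda$, even if $u$ is required to vanish on a given finite set.
\end{theorem}

\begin{remark}
For $\alpha=5/2$, the optimal inequality~\eqref{eq:main} reads
\[
\langle u,(-\Delta)^{5/2}u\rangle\ge\frac8\pi\sum_{n=2}^\infty\frac{|u_n-nu_1|^2}{(n-1)(n^2-\frac14)(n^2-\frac94)} .
\]
At the transition point found in~\cite{GKS}, Theorem~\ref{thm:3} gives
\[
\langle u,(-\Delta)^{3/2}u\rangle\ge\frac\pi8\sum_{n=2}^\infty\frac{|u_n-nu_1|^2}{n^3\ln^2(\lambda n)}
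\]
with the sharp constant $\pi/8$. We do not determine the least admissible $\lambda$.
\end{remark}

If constant factors are disregarded, all Hardy weights can be described for $\alpha>1/2$.

\begin{theorem}\label{thm:4}
Let $\alpha>1/2$ and $V\ge0$. Some positive multiple of $V$ is a Hardy weight on $\ell^2_{\{1,\dots,k\}}$ if and only if
\begin{alignat*}{2}
&\sup_{N>k}\,N^{2\alpha-1}\sum_{n\ge N}V_n<\infty,&\qquad&\text{when $\alpha$ is not a threshold},\\
&\sup_{N>k}\,\ln N\sum_{n\ge N}n^{2\alpha-1}V_n<\infty,&&\text{when $\alpha$ is a threshold}.
\end{alignat*}
\end{theorem}

This is shown in Subsection~\ref{subsec:p4}. For $\alpha=1$, it is the discrete form of Muckenhoupt's criterion~\cite{Muck}. For $1/2<\alpha<3/2$, it replaces the sufficient condition $\sum_nn^{2\alpha-1}V_n<\infty$ from~\cite{GKS} by a necessary and sufficient one.

\subsection{Relevant literature}\label{subsec:lit}
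The following list explains which special cases of our theorems were known and where the ideas we use come from.

\medskip
1) \textbf{The subcritical range on $\ell^2(\N)$.}
For $\alpha<3/2$, we have $k=0$ and~\eqref{eq:W} is the weight of~\cite{DF}. In this range, Theorems~\ref{thm:2} and~\ref{thm:3} are due to~\cite{DF} for $\alpha\le1$ and to~\cite{SW-Dir} for $\alpha>1$. The latter paper proves non-attainability in $\ell^2(\N)$ and mentions (O2) in a remark. The new cases of these two theorems are therefore $\alpha\ge3/2$, although our proof covers all powers at once. The first optimal weight for $\alpha=1$ was found in~\cite{KPP}.

\medskip
2) \textbf{Integer powers and Toeplitz realizations.}
Optimal weights for the compression of $(-\Delta_\Z)^\alpha$ to $\ell^2(\N)$ were obtained in~\cite{SW-Bir} for integer $\alpha$ and in~\cite{SW-Toep} for all $\alpha>0$; see also~\cite{HY}. This Toeplitz operator is always subcritical, with the sharp constant $\Gamma^2(\alpha+1/2)/\pi$. For integer $\alpha$, its form coincides with $Q$ on $\ell^2_{\{1,\dots,k\}}$ after a shift of the index. Thus other optimal weights were known for integer powers, and they imply the inequality in Theorem~\ref{thm:3}(i). For non-integer $\alpha$, the two operators differ by a Hankel matrix of infinite rank, and by~\eqref{eq:gamma} their sharp constants differ by the factor $1+\sin\pi\alpha$.

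\medskip
3) \textbf{Quotients of potentials.}
Hardy weights given by quotients of Riesz-type potentials appear in~\cite{BDK,CR}, and their optimality on graphs is studied in~\cite{KN,DF,HKP}. We borrow this ansatz, as well as the standard use of logarithmic cut-offs. The graph arguments need non-positive off-diagonal matrix entries, which fails for $\alpha>1$; in~\cite{SW-Dir,SW-Toep}, this is overcome by combining several ground state representations. We use instead the Schur test for a regularized inverse of $(-\Delta)^\alpha$, whose entries turn out to be positive for every $\alpha$.

\medskip
4) \textbf{The continuous setting.}
Subtracting a polynomial is a classical device in $\R^d$. Yafaev~\cite{Yaf} found the sharp constants in Hardy--Rellich inequalities of order $l>d/2$, $l-d/2\notin\Z$, in which a Taylor polynomial is subtracted. Odd functions on $\R$ correspond to radial functions on $\R^3$, so Theorem~\ref{thm:3}(i) is a discrete counterpart of the radial part of his result for $d=3$.

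\medskip
5) \textbf{Weakly coupled bound states.}
Weidl~\cite{Weidl} developed an abstract method for counting the eigenvalues created by weak indefinite perturbations, and Theorem~\ref{thm:ev}(ii) below is a result of this type. Eigenvalue bounds for supercritical fractional Schr\"odinger operators in $\R^d$ can be found in~\cite{BFG}.

\section{Preliminaries}\label{sec:prelim}

We write $C_c$ for the finitely supported sequences on $\N$. The letters $C,c$ denote positive constants which may change from line to line, and $x\asymp y$ means $cy\le x\le Cy$. Inner products are linear in the second argument.

\subsection{Spectral representation and Riesz sequences}
For $t=2-2\cos\theta$ with $\theta\in(0,\pi)$, put
\[
P_n(t):=\frac{\sin n\theta}{\sin\theta},\qquad
\dd\mu:=\frac2\pi\sin^2\theta\dd\theta=\frac{\sqrt{t(4-t)}}{2\pi}\dd t .
\]
Then $P_n$ is a polynomial of degree $n-1$, $P_1=1$, and $|P_n(t)|<n$ for $n\ge2$ and $t\in(0,4)$. The sequence $P(t)=\{P_n(t)\}_{n=1}^\infty$ solves $-\Delta P(t)=tP(t)$. The map $u\mapsto\hat u:=\sum_nu_nP_n$ is unitary from $\ell^2(\N)$ onto $L^2(\mu)$, and
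\begin{equation}\label{eq:H}
Q[u]=\|\hat u\|_\Hh^2,\quad\text{where }\ \Hh:=L^2\big((0,4),t^\alpha\dd\mu\big).
\end{equation}
The function $t^{-s}$ is $\mu$-integrable if and only if $s<3/2$, and then
\begin{equation}\label{eq:riesz}
\int t^{-s}P_n\dd\mu=\rho_s(n).
\end{equation}
For $0<s<3/2$, this is~\cite[Eqs.~(3.1) and (3.2)]{DF} up to normalization, and it extends to all $s<3/2$ by analyticity. It follows that
\begin{equation}\label{eq:rec}
-\Delta\rho_s=\rho_{s-1},\qquad\text{equivalently}\qquad\Delta\varphi_s=(2s-2)(2s-3)\varphi_{s-1},
\end{equation}
as identities between meromorphic functions of $s$. By Stirling's formula,
\begin{equation}\label{eq:stirling}
\varphi_s(n)=n^{2s-2}\big(1+O(1/n)\big),\quad n\to\infty,
\end{equation}
locally uniformly in $s$. We also read off from~\eqref{eq:rho} that $\rho_s>0$ for $0<s<3/2$, and that
\begin{equation}\label{eq:sign}
(-1)^k\rho_s(n)>0\quad\text{for }-k<s<1-k\text{ and }n>k.
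\end{equation}

\subsection{A discrete Taylor formula}
Let $\iota_n:=n$ and $(Jg)_n:=\sum_{m<n}(n-m)g_m$. On generating functions, $J$ acts as multiplication by $z/(1-z)^2$. Hence its powers are lower triangular with non-negative entries, and
\begin{equation}\label{eq:J}
(J^j)_{n,m}=\binom{n-m+j-1}{2j-1}\quad(j\ge1,\ m\le n),\qquad
(J^j\iota)_n=\binom{n+j}{2j+1}\le n^{2j+1}\quad(j\ge0).
\end{equation}
For every sequence $u$ and every $j\ge0$, we have
\begin{equation}\label{eq:taylor}
u-\Pi_ju=J^j\Delta^ju .
\end{equation}
Indeed, $\Delta J=I$ and $\Delta^j$ annihilates $\Pp_j$. So both sides solve $\Delta^jv=\Delta^ju$ with $v_1=\dots=v_j=0$, and this problem determines $v_{j+1},v_{j+2},\dots$ recursively.

We apply~\eqref{eq:taylor} to the generalized eigenvectors and set
\begin{equation}\label{eq:R}
R(t):=P(t)-\Pi P(t)=(-t)^kJ^kP(t).
\end{equation}
Thus $R_n=0$ for $n\le k$. The following observation is the basis of the paper: although $P_n$ oscillates, the remainder $R_n$ has a constant sign as soon as $k\ge1$.

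\begin{lemma}\label{lem:R}
Let $k\ge1$. Then
\begin{equation}\label{eq:R2}
(-1)^kR(t)=t^{k-1}J^{k-1}\big(\iota-P(t)\big),\qquad P(t)-R(t)=\sum_{j=0}^{k-1}(-t)^jJ^j\iota .
\end{equation}
For $n>k$ and $t\in(0,4)$, we have
\begin{equation}\label{eq:Rbound}
0<(-1)^kR_n(t)\le2\min\{n^{2k+1}t^k,\;n^{2k-1}t^{k-1}\}.
\end{equation}
\end{lemma}

\begin{proof}
Formula~\eqref{eq:taylor} with $j=1$ gives $P=\iota-tJP$. Inserting this in~\eqref{eq:R} yields the first identity, and iterating it yields the second. The sequence $\iota-P(t)$ vanishes at $n=1$ and is positive for $n\ge2$, so its image under $J^{k-1}$ is positive for $n>k$. The two upper bounds follow from~\eqref{eq:R} and~\eqref{eq:R2}, respectively, using $|P(t)|\le\iota$ and~\eqref{eq:J}.
\end{proof}

\subsection{The energy space and the regularized Green kernel}
The polynomial $R_n$ is divisible by $t^k$, and $\alpha-2k<3/2$. Therefore $t^{-\alpha}R_n\in\Hh$, and we may define
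\[
(B\phi)_n:=\int R_n\phi\dd\mu=\langle t^{-\alpha}R_n,\phi\rangle_\Hh\quad(\phi\in\Hh),\qquad
G_{m,n}:=\int\frac{R_mR_n}{t^\alpha}\dd\mu .
\]
Since $u_n=\int P_n\hat u\dd\mu$, we have
\begin{equation}\label{eq:B}
B\hat u=u-\Pi u\quad\text{for }u\in\ell^2(\N),\qquad |(B\phi)_n|^2\le G_{n,n}\|\phi\|_\Hh^2\quad\text{for }\phi\in\Hh.
\end{equation}
The next lemma uses the other half of~\eqref{eq:k}. It shows that all elements of $\Pp$ are zero modes, and it identifies the completion in (O2) for $F=\{1,\dots,k\}$ with $\Hh$.

\begin{lemma}\label{lem:dense}
For every $p\in\Pp$, the set $\{\hat u\mid u\in C_c,\ \Pi u=p\}$ is dense in $\Hh$. The map $B$ is injective.
\end{lemma}

\begin{proof}
We first show that the vectors $(\hat u,u_1,\dots,u_k)$ with $u\in C_c$ are dense in $\Hh\oplus\C^k$. Let $(\phi,z_1,\dots,z_k)$ be orthogonal to all of them and put $q:=\sum_{j\le k}z_jP_j$. Then $t^\alpha\phi+q\in L^2(\mu)$ is orthogonal to all polynomials, so it vanishes. Hence $\int|q|^2t^{-\alpha}\dd\mu=\|\phi\|_\Hh^2<\infty$. If $q\ne0$, it has a zero of order at most $k-1$ at the origin, and the integral diverges because $\alpha-2(k-1)\ge3/2$. Thus $q=0$, so that $z=0$ and $\phi=0$.

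Given $\phi\in\Hh$, we can therefore choose $u^N\in C_c$ with $\hat u^N\to\phi$ and $u^N_j\to p_j$ for $j\le k$. Replacing these $k$ entries by $p_j$ does not affect the convergence.

Finally, the polynomials $R_n$ with $n>k$ span $t^k\C[t]$, and $t^k\phi\in L^1(\mu)$ for $\phi\in\Hh$. So $B\phi=0$ implies $\phi=0$ by the Weierstrass theorem.
\end{proof}

For a sequence $f$ which is positive for $n>k$, we write $(Gf)_n:=\sum_{m>k}G_{n,m}f_m$.

\begin{lemma}\label{lem:G}
We have $G_{m,n}>0$ for all $m,n>k$. If $-k<s<1-k$ and $s+\alpha-k<3/2$, then
\begin{equation}\label{eq:Grho}
G\big((-1)^k\rho_s\big)=J^k\rho_{s+\alpha-k}.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Case $k=0$:} The entries of $e^{x\Delta}=e^{-2x}e^{x(\Delta+2)}$ are positive for $x>0$, because $\Delta+2$ is the adjacency matrix of a connected graph. By Fubini's theorem,
\[
G_{n,m}=\frac1{\Gamma(\alpha)}\int_0^\infty(e^{x\Delta})_{n,m}\,x^{\alpha-1}\dd x>0,\qquad
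\rho_s(m)=\frac1{\Gamma(s)}\int_0^\infty(e^{y\Delta})_{m,1}\,y^{s-1}\dd y .
\]
Now~\eqref{eq:Grho} follows from Tonelli's theorem, the semigroup law, and the beta integral.

\emph{Case $k\ge1$:} Positivity is immediate from~\eqref{eq:Rbound}. We claim that
\begin{equation}\label{eq:sumR}
\sum_{m>k}\rho_s(m)R_m(t)=t^{-s},\quad t\in(0,4).
\end{equation}
Since $s<1-k$, we have $\sum_m|\rho_s(m)|m^{2k-1}<\infty$ by~\eqref{eq:stirling}. In particular, $\sum_m\rho_s(m)P_m(t)$ converges uniformly, and its sum is $t^{-s}$ by~\eqref{eq:riesz}. By~\eqref{eq:J} and the second identity in~\eqref{eq:R2}, the left-hand side of~\eqref{eq:sumR} equals $t^{-s}-q(t)$ with a polynomial $q$ of degree less than $k$. On the other hand, \eqref{eq:Rbound} and $0<s+k<1$ show that it is bounded in modulus by
\[
Ct^k\sum_{m\le t^{-1/2}}m^{2(s+k)-1}+Ct^{k-1}\sum_{m>t^{-1/2}}m^{2(s+k)-3}\le Ct^{-s}.
\]
Hence $q(t)=O(t^{-s})=o(t^{k-1})$ as $t\to0^+$, which forces $q=0$.

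All terms in~\eqref{eq:sumR} are positive. We multiply by the positive function $(-1)^kt^{-\alpha}R_n=t^{k-\alpha}(J^kP)_n$, integrate term by term, and use~\eqref{eq:riesz} to obtain~\eqref{eq:Grho}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:1}, \ref{thm:2}, \ref{thm:3}, and~\ref{thm:4}}\label{sec:proofs}

By~\eqref{eq:B}, every $u\in\ell^2(\N)$ splits as $u=B\hat u+\Pi u$. The energy controls the first summand and, by Lemma~\ref{lem:dense}, gives no control of the second. Theorem~\ref{thm:1} thereby becomes a question of interpolation, and the other theorems become weighted estimates of $B$.

\subsection{Proof of Theorem~\ref{thm:1}}\label{subsec:p1}
By~\eqref{eq:k}, the condition $\alpha<2|F|+3/2$ is equivalent to $|F|\ge k$.

\begin{proof}[Step (i): Subcriticality for $|F|\ge k$]
If $u\in\ell^2_F$, then $\Pi u=-B\hat u$ on $F$. Since $\max_{j\in F}|p_j|$ is a norm on $\Pp$, formulas~\eqref{eq:H} and~\eqref{eq:B} give constants $C_n>0$ such that $|u_n|^2\le C_nQ[u]$ for all $u\in\ell^2_F$. Hence $V_n:=2^{-n}/C_n$ is a Hardy weight on $\ell^2_F$.
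\end{proof}

\begin{proof}[Step (ii): Criticality for $|F|<k$]
The sequence $p_n:=n\prod_{j\in F}(n^2-j^2)$ belongs to $\Pp$ and vanishes exactly on $F$. Lemma~\ref{lem:dense} provides $u^N\in C_c$ with $\Pi u^N=p$ and $Q[u^N]\to0$. By~\eqref{eq:B}, $u^N\to p$ pointwise. The finitely many entries of $u^N$ on $F$ tend to zero, so we may replace them by zero and still have $Q[u^N]\to0$. If $V$ is a Hardy weight on $\ell^2_F$ and $n\notin F$, then $V_np_n^2\le\lim_NQ[u^N]=0$. Thus $V=0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:2}}\label{subsec:p2}
We start with a Schur test, supplemented by a criterion for optimality. Here all sequences are indexed by $n>k$.

\begin{proposition}\label{prop:schur}
Let $f>0$ be such that $h:=Gf$ is finite, and put $W:=f/h$. Then
\begin{equation}\label{eq:schur}
\sum_{n>k}W_n|(B\phi)_n|^2\le\|\phi\|_\Hh^2,\quad\phi\in\Hh.
\end{equation}
Suppose in addition that there is an increasing unbounded sequence $r\ge1$ such that
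\begin{equation}\label{eq:crit}
G(rf)\le C\,rh\qquad\text{and}\qquad\sum_{k<n\le N}f_nh_n\asymp\ln r_N\quad\text{for large }N.
\end{equation}
Then $W$ is an optimal Hardy weight on $\ell^2_{\{1,\dots,k\}}$.
\end{proposition}

\begin{proof}
Put $\omega_{m,n}:=f_mG_{m,n}f_n>0$ and $\omega_n:=\sum_m\omega_{m,n}=f_nh_n$. Let $\ell^2(\omega)$ be the space with the norm $\|\eta\|_\omega^2:=\sum_n\omega_n|\eta_n|^2$, and consider on it the form
\[
\Ee[\eta]:=\sum_{k<n<m}\omega_{m,n}|\eta_m-\eta_n|^2\le2\|\eta\|_\omega^2 .
\]
For finitely supported $\eta$, let $K\eta:=t^{-\alpha}\sum_nf_n\eta_nR_n\in\Hh$. Then $\|K\eta\|_\Hh^2=\sum_{m,n}\omega_{m,n}\overline{\eta_m}\eta_n$, that is,
\begin{equation}\label{eq:K}
\|K\eta\|_\Hh^2=\|\eta\|_\omega^2-\Ee[\eta].
\end{equation}
So $K$ extends to a contraction from $\ell^2(\omega)$ to $\Hh$, and~\eqref{eq:K} persists by continuity. Its adjoint is $K^*\phi=(B\phi)/h$. The left-hand side of~\eqref{eq:schur} equals $\|K^*\phi\|_\omega^2$, which proves~\eqref{eq:schur}. We denote the deficit by
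\[
D[\phi]:=\|\phi\|_\Hh^2-\|K^*\phi\|_\omega^2
\]
and note that $D^{1/2}$ is a seminorm dominated by the norm of $\Hh$. Assume now~\eqref{eq:crit}, so that $\sum_n\omega_n=\infty$.

\emph{Non-attainability.} If $D[\phi]=0$, then $KK^*\phi=\phi$, because $I-KK^*\ge0$. For $\eta:=K^*\phi$, we get $\|K\eta\|_\Hh=\|\eta\|_\omega$ and hence $\Ee[\eta]=0$. Thus $\eta$ is constant. Since $\sum_n\omega_n=\infty$, it is zero, and so is $\phi=K\eta$.

\emph{Criticality.} Let $\eta^N_n:=\max\{0,1-\ln r_n/\ln r_N\}$. This sequence vanishes for $n\ge N$ and tends to $1$ pointwise as $N\to\infty$. Using $\ln^2x\le x$ for $x\ge1$ and then~\eqref{eq:crit}, we find
\[
\Ee[\eta^N]\le\frac1{\ln^2r_N}\sum_{k<n<N}\,\sum_{m>n}\omega_{m,n}\frac{r_m}{r_n}
\le\frac C{\ln^2r_N}\sum_{k<n<N}f_nh_n\le\frac C{\ln r_N}\to0 .
\]
Put $\phi^N:=K\eta^N$. Expanding the square and using~\eqref{eq:K}, we get the identity
\[
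D[\phi^N]+\|K^*\phi^N-\eta^N\|_\omega^2=\|\eta^N\|_\omega^2-\|\phi^N\|_\Hh^2=\Ee[\eta^N].
\]
Hence $D[\phi^N]\to0$ and $B\phi^N\to h$ pointwise. By Lemma~\ref{lem:dense}, there are $u^N\in C_c$ with $\Pi u^N=0$ and $\|\hat u^N-\phi^N\|_\Hh\to0$. Then
\begin{equation}\label{eq:null}
D[\hat u^N]\to0\qquad\text{and}\qquad u^N\to h\ \text{ pointwise}.
\end{equation}
If $\widetilde W\ge W$ is a Hardy weight, then $(\widetilde W_n-W_n)|u^N_n|^2\le D[\hat u^N]$ for each $n>k$. Since $h_n>0$, this gives $\widetilde W=W$.

\emph{Optimality near infinity.} Let $v^N$ be obtained from $u^N$ by setting the entries with $n<M$ to zero. By~\eqref{eq:null}, the differences $u^N-v^N$ stay bounded in a finite-dimensional space, so $D[\hat v^N]$ is bounded. By Fatou's lemma,
\[
\liminf_{N\to\infty}\sum_nW_n|v^N_n|^2\ge\sum_{n\ge M,\,n>k}\omega_n=\infty .
\]
Consequently, $Q[v^N]/\sum_nW_n|v^N_n|^2\to1$.
\end{proof}

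By~\eqref{eq:H} and~\eqref{eq:B}, inequality~\eqref{eq:main} is a special case of~\eqref{eq:schur}. It remains to write our weights as $f/Gf$ and to verify~\eqref{eq:crit}.

\begin{proof}[Proof of Theorem~\ref{thm:2}]
\emph{Case of non-threshold $\alpha$:} Here $-k<a<1-k$ and $k+1/2<b<k+3/2$. For any $\sigma\in(k+1/2,k+3/2)$, formulas~\eqref{eq:rec} and~\eqref{eq:taylor} yield
\begin{equation}\label{eq:h}
J^k\rho_{\sigma-k}=(-1)^kc_\sigma\,(\varphi_\sigma-\Pi\varphi_\sigma),\qquad(-1)^kc_\sigma>0 .
\end{equation}
This sequence is positive for $n>k$, because $\rho_{\sigma-k}>0$. Since $2\sigma-2>2k-1$, we infer from~\eqref{eq:stirling} that
\begin{equation}\label{eq:hasym}
\varphi_\sigma(n)-(\Pi\varphi_\sigma)_n\sim n^{2\sigma-2},\quad n\to\infty .
\end{equation}
Take $f:=(-1)^k\rho_a$, which is positive by~\eqref{eq:sign}. As $a+\alpha=b$, Lemma~\ref{lem:G} gives $h=J^k\rho_{b-k}$. Since $c_a/c_b=\gamma_\alpha$, the quotient $f/h$ is the weight~\eqref{eq:W}. Moreover, $f_nh_n\asymp n^{2a+2b-4}=1/n$.

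Choose $\delta>0$ with $a+\delta<1-k$ and $b+\delta<k+3/2$, and put $r_n:=n^{2\delta}$. Then $rf\asymp(-1)^k\rho_{a+\delta}$, so Lemma~\ref{lem:G}, \eqref{eq:h}, and~\eqref{eq:hasym} imply
\[
G(rf)\asymp J^k\rho_{b+\delta-k}\asymp rh .
\]
Thus~\eqref{eq:crit} holds.

\emph{Case of threshold $\alpha$:} Here $k\ge1$. For $\nu\in(0,1)$, define
\begin{equation}\label{eq:fh}
f^{(\nu)}:=(-1)^k\int_0^\tau\rho_{1-k-\eps}\,\eps^{\nu-1}\dd\eps,\qquad
h^{(\nu)}:=\int_0^\tau J^k\rho_{1/2-\eps}\,\eps^{\nu-1}\dd\eps .
\end{equation}
Both sequences are finite and positive for $n>k$. Lemma~\ref{lem:G} with $s=1-k-\eps$ and Tonelli's theorem give $Gf^{(\nu)}=h^{(\nu)}$. By Lemma~\ref{lem:A2},
\[
f^{(\nu)}_n\asymp n^{-2k}(\ln n)^{-1-\nu},\qquad h^{(\nu)}_n\asymp n^{2k-1}(\ln n)^{1-\nu}.
\]
Take $f:=f^{(1/2)}$ and $h:=h^{(1/2)}$, so that $f/h$ is the weight~\eqref{eq:Wthr}, and put $r_n:=(1+\ln n)^{1/4}$. Then $rf\asymp f^{(1/4)}$, whence $G(rf)\asymp h^{(1/4)}\asymp rh$. Finally, $f_nh_n\asymp1/(n\ln n)$, and the partial sums of this sequence are of order $\ln\ln N\asymp\ln r_N$. So~\eqref{eq:crit} holds again.
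\end{proof}

\subsection{Proof of Theorem~\ref{thm:3}}\label{subsec:p3}
The inequalities follow from~\eqref{eq:main} and pointwise lower bounds on $W$. The sharpness of the constants follows from (O3) and the asymptotics of $W$. So only the statements about $W$ need to be checked.

\begin{proof}[Proof of Theorem~\ref{thm:3}]
(i) The asymptotics follows from~\eqref{eq:stirling} and~\eqref{eq:hasym}. The denominator in~\eqref{eq:W} is positive, so Lemma~\ref{lem:A1} gives $W_n\ge\gamma_\alpha\varphi_a(n)/\varphi_b(n)>\gamma_\alpha n^{-2\alpha}$.

(ii) Write $X:=2\ln n$ and note that $(2k-1)!=\Gamma(\alpha+1/2)$. Lemma~\ref{lem:A2} with $\nu=1/2$ yields
\[
W_n=\frac{\kappa_\alpha}{n^{2\alpha}\ln^2n}\,\big(1+O(X^{-1})\big)\left(1-\frac{2\tau^{-1/2}-E_n}{2\sqrt{\pi X}}\right)^{-1},\qquad\limsup_{n\to\infty}|E_n|\le C\sqrt\tau,
\]
where $C$ does not depend on $\tau$. This proves the asymptotics for every $\tau$. Now fix $\tau$ so small that $2\tau^{-1/2}-E_n\ge1$ for large $n$. The gain of order $X^{-1/2}$ then dominates the error $O(X^{-1})$, so $W_n\ge\kappa_\alpha n^{-2\alpha}\ln^{-2}n$ for large $n$. The finitely many remaining entries of $W$ are positive. Hence $W_n\ge\kappa_\alpha n^{-2\alpha}\ln^{-2}(\lambda n)$ for all $n>k$, provided that $\lambda$ is large enough.
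\end{proof}

\subsection{Proof of Theorem~\ref{thm:4}}\label{subsec:p4}
By Lemma~\ref{lem:dense} and Fatou's lemma, a positive multiple of $V$ is a Hardy weight on $\ell^2_{\{1,\dots,k\}}$ if and only if
\begin{equation}\label{eq:VB}
\sum_{n>k}V_n|(B\phi)_n|^2\le C\|\phi\|_\Hh^2,\quad\phi\in\Hh .
\end{equation}
Set $V_n:=0$ for $n\le k$ and $A_j:=\sum_{2^j\le n<2^{j+1}}n^{2\alpha-1}V_n$ for $j\ge0$. Since $2\alpha-1>0$, the two conditions of the theorem are equivalent, respectively, to
\begin{equation}\label{eq:Aj}
\sup_jA_j<\infty\qquad\text{and}\qquad\sup_j\,(j+1)\sum_{l\ge j}A_l<\infty .
\end{equation}

\begin{proof}[Step (i): Sufficiency]
For $i\ge0$, let $I_i:=(4^{-i},4^{1-i})$ and let $g_i$ be the $\Hh$-norm of the restriction of $\phi$ to $I_i$. Then $\|g\|_{\ell^2}=\|\phi\|_\Hh$. We have
\[
\left(\int_{I_i}\frac{R_n^2}{t^\alpha}\dd\mu\right)^{1/2}\le Cn^{\alpha-1/2}\,\Psi(2^{-i}n),\qquad
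\Psi(x):=x^{1/2-\alpha}\min\{x^{2k+1},x^{\max(2k-1,0)}\}.
\]
For $k\ge1$, this follows from~\eqref{eq:Rbound} and $\mu(I_i)\le C8^{-i}$. For $k=0$, it follows from $R_n^2\dd\mu=\frac2\pi\sin^2(n\theta)\dd\theta$ and $\theta\asymp2^{-i}$ on $I_i$. By the Cauchy--Schwarz inequality on each $I_i$, the left-hand side of~\eqref{eq:VB} is at most
\[
C\sum_{j\ge0}A_jy_j^2,\qquad y_j:=\sum_{i\ge0}\Psi(2^{j-i})g_i .
\]
If $\alpha>1/2$ is not a threshold, then $\sum_{l\in\Z}\Psi(2^l)<\infty$. So $\|y\|_{\ell^2}\le C\|g\|_{\ell^2}$ by Young's inequality, and~\eqref{eq:VB} follows.

At a threshold, $\Psi(x)=\min\{x^2,1\}$. Hence $y_j=S_j+z_j$, where $S_j:=\sum_{i\le j}g_i$ and $\|z\|_{\ell^2}\le\|g\|_{\ell^2}$. The contribution of $z$ is estimated as before, since $A$ is bounded. For the other one, we use~\eqref{eq:Aj} and the classical Hardy inequality:
\[
\sum_jA_jS_j^2=\sum_j(S_j^2-S_{j-1}^2)\sum_{l\ge j}A_l\le C\sum_jg_j\,\frac{S_j}{j+1}\le C\|g\|_{\ell^2}^2 .\qedhere
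\]
\end{proof}

\begin{proof}[Step (ii): Necessity]
Let $N$ be large. If $\alpha$ is not a threshold, take $\phi:=t^{k-\alpha}$ for $\theta<\pi/(2N)$ and $\phi:=0$ elsewhere. Then $\|\phi\|_\Hh^2\asymp N^{2\alpha-4k-3}$. On the support of $\phi$, we have $P_m\ge2m/\pi$ for $m\le N$. By~\eqref{eq:R} and~\eqref{eq:J},
\[
|(B\phi)_n|\ge\frac2\pi(J^k\iota)_n\|\phi\|_\Hh^2\ge cN^{2k+1}\|\phi\|_\Hh^2,\quad N/2\le n\le N.
\]
So~\eqref{eq:VB} gives $N^{2\alpha-1}\sum_{N/2\le n\le N}V_n\le C$, which is the first condition in~\eqref{eq:Aj}.

If $\alpha$ is a threshold, take $\phi:=t^{k-1-\alpha}$ on $[N^{-2},1]$ and $\phi:=0$ elsewhere. Then $\|\phi\|_\Hh^2=\int_{N^{-2}}^1t^{-3/2}\dd\mu\asymp\ln N$. On this interval, $|P_m|\le1/\sin\theta\le\sqrt2N$, so $m-P_m\ge m/2$ for $m\ge3N$. Let $n\ge6N$. We use~\eqref{eq:R2} and~\eqref{eq:J}, dropping the non-negative terms with $m<n/2$, to get
\[
|(B\phi)_n|=\int_{N^{-2}}^1\big(J^{k-1}(\iota-P)\big)_n\,t^{-3/2}\dd\mu\ge cn^{2k-1}\|\phi\|_\Hh^2 .
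\]
Since $4k-2=2\alpha-1$, inequality~\eqref{eq:VB} gives $\ln N\sum_{n\ge6N}n^{2\alpha-1}V_n\le C$.
\end{proof}

\section{Negative eigenvalues in the critical regime}\label{sec:ev}

The higher transitions are also visible in the spectrum of the operator on the whole space $\ell^2(\N)$. For a real sequence $V$ with $V_n\to0$, let $\Nn(V)$ be the number of negative eigenvalues of $(-\Delta)^\alpha-V$, counted with multiplicity. Criticality says that $\Nn(V)\ge1$ for $\alpha\ge3/2$ and $0\ne V\ge0$. We can now give the exact number.

\begin{theorem}\label{thm:ev}
Let $\alpha>0$, let $V$ be a real sequence with $V_n\to0$, and put $d:=\min\{k,|\operatorname{supp}V|\}$.
\begin{enumerate}[label=\rm(\roman*)]
\item If $V\ge0$ and $V_n\le W_n$ for all $n>k$, then $\Nn(V)=d$.
\item If $V_n=O(W_n)$, then $\Nn(\eps V)=d-d_-$ for all sufficiently small $\eps>0$, where $d_-$ is the number of negative eigenvalues of the matrix
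\[
\Big(\sum_{n=1}^\infty n^{2i+2j-2}\,V_n\Big)_{i,j=1}^k .
\]
\item If $\liminf_{n\to\infty}V_n/W_n>1$, then $\Nn(V)=\infty$.
\end{enumerate}
In particular, $(-\Delta)^\alpha-gn^{-2\alpha}$ has exactly $k$ negative eigenvalues if $0<g\le\gamma_\alpha$, and infinitely many if $g>\gamma_\alpha$.
\end{theorem}

The potentials supported at one site, which are used in~\cite{GKS}, have $d\le1$. This is why they detect only the first transition.

\begin{proof}
By the minimax principle, $\Nn(V)$ is the negative index of the form of $(-\Delta)^\alpha-V$, i.e.\ the supremum of the dimensions of subspaces on which this form is negative definite. We write $V[x,y]:=\sum_nV_n\overline{x_n}y_n$ and $V[x]:=V[x,x]$.

By Theorem~\ref{thm:3} and~\eqref{eq:k}, we have $\sum_nn^{4k-2}W_n<\infty$. If $V_n=O(W_n)$, this and~\eqref{eq:schur} show that
\[
\mathfrak q_V[\phi,p]:=\|\phi\|_\Hh^2-V[B\phi+p]
\]
is a bounded form on $\Hh\oplus\Pp$. At $(\hat u,\Pi u)$, it takes the value $Q[u]-V[u]$, and these pairs form a dense subspace by Lemma~\ref{lem:dense}. Hence $\Nn(V)$ is the negative index of $\mathfrak q_V$. Let $\mathcal Z$ consist of all $p\in\Pp$ vanishing on $\operatorname{supp}V$. By interpolation, $\dim\Pp/\mathcal Z=d$.

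(i) The form $\mathfrak q_V[0,p]=-V[p]$ is negative definite on a complement of $\mathcal Z$ in $\Pp$, so $\Nn(V)\ge d$. Conversely, $\mathfrak q_V[\phi,0]\ge0$ by~\eqref{eq:schur}, so $\Nn(V)\le k$. Also, $\Nn(V)$ does not exceed the rank $|\operatorname{supp}V|$ of the perturbation.

(ii) Define bounded operators $S:\Hh\to\Hh$ and $Y:\Pp\to\Hh$ by $\langle\phi,S\phi'\rangle_\Hh=V[B\phi,B\phi']$ and $\langle\phi,Yp\rangle_\Hh=V[B\phi,p]$. Let $\eps\|S\|\le1/2$. Completing the square in $\phi$, we see that $\Nn(\eps V)$ is the positive index of the form
\[
\mathfrak s_\eps[p]:=V[p]+\eps\langle Yp,(I-\eps S)^{-1}Yp\rangle_\Hh .
\]
Both $\mathfrak s_\eps$ and $V[\cdot]$ descend to $\Pp/\mathcal Z$. The matrix in the statement represents $V[\cdot]$ in the basis $n,n^3,\dots,n^{2k-1}$ of $\Pp$. Diagonalizing $V[\cdot]$, we can thus write $\Pp/\mathcal Z=L_-\oplus L_+$, where the summands are orthogonal for this form, $\dim L_-=d_-$, and the form is negative definite on $L_-$ and non-negative on $L_+$.

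For small $\eps$, the form $\mathfrak s_\eps$ is negative definite on $L_-$. It is non-negative on $L_+$. If $\mathfrak s_\eps[p]=0$ for some $p\in L_+$, then $Yp=0$ and $V[p]=0$, and the latter implies $V[p',p]=0$ for all $p'\in\Pp$. Hence $V[u,p]=V[B\hat u,p]+V[\Pi u,p]=0$ for all $u\in C_c$, which means $p\in\mathcal Z$. So $\mathfrak s_\eps$ is positive definite on $L_+$, and its positive index is $d-d_-$.

(iii) By (O3), there are $\delta>0$ and, for all large $M$, sequences $v^M\in C_c$ supported in $[M,\infty)$ with $Q[v^M]=1$ and $V[v^M]\ge1+\delta$. For fixed $n$, we have $\langle t^{-\alpha}R_n,\hat v^M\rangle_\Hh=v^M_n=0$ for large $M$. The vectors $t^{-\alpha}R_n$ span a dense subspace because $B$ is injective, so $\hat v^M\to0$ weakly in $\Hh$.

Let $Q-V$ be negative definite on a finite-dimensional space $L\subset C_c$. The mixed terms between $L$ and $v^M$ tend to zero, while $Q[v^M]-V[v^M]\le-\delta$. Hence $Q-V$ is negative definite on $L\oplus\C v^M$ for large $M$. By induction, $\Nn(V)=\infty$.

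The final claim follows from (i), (iii), and Theorem~\ref{thm:3}.
\end{proof}

\appendix

\section{Estimates of quotients of Gamma functions}

For $k=0$, the second inequality of the next lemma is known from~\cite{DF,SW-Dir}.

\begin{lemma}\label{lem:A1}
Suppose that $\alpha$ is not a threshold and $n>k$. Then
\[
(\Pi\varphi_b)_n\ge0\qquad\text{and}\qquad0<\varphi_b(n)<n^{2\alpha}\varphi_a(n).
\]
\end{lemma}

\begin{proof}
The first inequality is trivial for $k=0$. We show by induction on $j\ge1$ that, for $\sigma\in(j+1/2,j+3/2)$, the sequence $q:=\Pi_j\varphi_\sigma$ is positive for $n\ge j$. Note that $q_j=\varphi_\sigma(j)>0$. For $j=1$, this settles the claim, since $q_n=nq_1$.

Let $j\ge2$. Then $\Delta q\in\Pp_{j-1}$ agrees with $\Delta\varphi_\sigma$ at $1,\dots,j-1$. By~\eqref{eq:rec},
\[
\Delta q=(2\sigma-2)(2\sigma-3)\,\Pi_{j-1}\varphi_{\sigma-1},
\]
which is positive for $n\ge j-1$ by the induction hypothesis. Moreover,
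\[
\frac{q_{j-1}}{q_j}=\frac{\varphi_\sigma(j-1)}{\varphi_\sigma(j)}=\frac{j-1}j\cdot\frac{j+1-\sigma}{j-2+\sigma}<1 .
\]
So the difference $q_n-q_{n-1}$ is positive at $n=j$ and increases from there on. Hence $q_n\ge q_j>0$ for $n\ge j$.

For the second inequality, let $\psi:=\Gamma'/\Gamma$. If $n>k$ and $s\in[a,b]$, then $n-1+s$ and $n+2-s$ are positive, and so is $\varphi_s(n)$. The function $\psi$ is concave on $(0,\infty)$, and $[a,b]$ has length $\alpha$ and midpoint $3/4$. Therefore
\[
\ln\frac{\varphi_b(n)}{\varphi_a(n)}=\int_a^b\big[\psi(n-1+s)+\psi(n+2-s)\big]\dd s\le\alpha\big[\psi(n-\tfrac14)+\psi(n+\tfrac54)\big].
\]
It remains to see that $x_n:=2\ln n-\psi(n-\frac14)-\psi(n+\frac54)$ is positive. This holds because $x_n\to0$ and, by the convexity of $1/x$,
\[
x_n-x_{n+1}=\frac1{n-\frac14}+\frac1{n+\frac54}-2\int_n^{n+1}\frac{\dd x}x>\frac1n+\frac1{n+1}-2\int_n^{n+1}\frac{\dd x}x>0 .\qedhere
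\]
\end{proof}

\begin{lemma}\label{lem:A2}
Let $k\ge1$, $\nu\in(0,1)$, $\tau\in(0,1/4]$, and $X:=2\ln n$. As $n\to\infty$, the sequences~\eqref{eq:fh} satisfy
\begin{align*}
f^{(\nu)}_n&=\frac{2\,(2k-1)!\,\Gamma(1+\nu)}{n^{2k}X^{1+\nu}}\big(1+O(X^{-1})\big),\\
h^{(\nu)}_n&=\frac{n^{2k-1}}{\pi\,(2k-1)!}\left(\frac{\Gamma(\nu)X^{1-\nu}-\tau^{\nu-1}}{1-\nu}+E_n\right),
\end{align*}
where $\limsup_n|E_n|\le C\tau^\nu$ with $C$ depending only on $k$ and $\nu$.
\end{lemma}

\begin{proof}
All error terms in this proof which involve $\eps$ are uniform in $\eps\in(0,1/4]$. From~\eqref{eq:rho}, we find
\[
(-1)^kc_{1-k-\eps}=2\,(2k-1)!\,\eps\,\big(1+O(\eps)\big),\qquad c_{1/2-\eps}=\frac2\pi+O(\eps).
\]
By~\eqref{eq:stirling}, we thus have
\[
(-1)^k\rho_{1-k-\eps}(n)=2\,(2k-1)!\,n^{-2k}\,\eps e^{-\eps X}\big(1+O(\eps)+O(1/n)\big).
\]
Integration against $\eps^{\nu-1}$ over $(0,\tau)$ gives the first formula.

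For $1\le m\le n$, formulas~\eqref{eq:J} and~\eqref{eq:stirling} give
\[
(J^k)_{n,m}=\frac{n^{2k-1}}{(2k-1)!}\big(1+O(m/n)\big),\qquad\varphi_{1/2-\eps}(m)=m^{-1-2\eps}+O(m^{-2}).
\]
Since $\sum_{m\le n}m^{-1-2\eps}=(1-e^{-\eps X})/(2\eps)+O(1)$, it follows that
\[
(J^k\rho_{1/2-\eps})_n=\frac{n^{2k-1}}{\pi\,(2k-1)!}\left(\frac{1-e^{-\eps X}}\eps+O(1)\right),
\]
where the error is bounded in terms of $k$ only. We integrate against $\eps^{\nu-1}$ and use
\[
\int_0^\infty(1-e^{-\eps X})\,\eps^{\nu-2}\dd\eps=\frac{\Gamma(\nu)X^{1-\nu}}{1-\nu},\qquad
\lim_{X\to\infty}\int_\tau^\infty(1-e^{-\eps X})\,\eps^{\nu-2}\dd\eps=\frac{\tau^{\nu-1}}{1-\nu}
\]
to obtain the second formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BDK}
{\sc Bogdan, K., Dyda, B., and Kim, P.}
\newblock Hardy inequalities and non-explosion results for semigroups.
\newblock {\em Potential Anal. 44\/} (2016), 229--247.

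\bibitem{BFG}
{\sc Breteaux, S., Faupin, J., and Grasselli, V.}
\newblock On the number of bound states for fractional Schr\"odinger operators with critical and super-critical exponent, 2024.
\newblock arXiv:2405.01903.

\bibitem{CR}
{\sc Ciaurri, \'O., and Roncal, L.}
\newblock Hardy's inequality for the fractional powers of a discrete Laplacian.
\newblock {\em J. Anal. 26}, 2 (2018), 211--225.

\bibitem{DF}
{\sc Das, U., and de la Fuente-Fern\'andez, R.}
\newblock An optimal fractional Hardy inequality on the discrete half-line.
\newblock arXiv:2507.06716 (revised version).

\bibitem{DFP}
{\sc Devyver, B., Fraas, M., and Pinchover, Y.}
\newblock Optimal Hardy weight for second-order elliptic operator: an answer to a problem of Agmon.
\newblock {\em J. Funct. Anal. 266}, 7 (2014), 4422--4489.

\bibitem{GKS}
{\sc Gerhat, B., Krej\v ci\v r\'ik, D., and \v Stampach, F.}
\newblock Criticality transition for positive powers of the discrete Laplacian on the half line.
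\newblock {\em Rev. Mat. Iberoam. 41}, 3 (2025), 1173--1200; arXiv:2307.09919.

\bibitem{HKP}
{\sc Hake, P., Keller, M., and Pogorzelski, F.}
\newblock Positive criticality and optimal Hardy inequality for fractional Laplacians, 2026.
\newblock arXiv:2605.19423.

\bibitem{HY}
{\sc Huang, X., and Ye, D.}
\newblock One dimensional sharp discrete Hardy-Rellich inequalities, 2022.
\newblock arXiv:2212.12680.

\bibitem{KN}
{\sc Keller, M., and Nietschmann, M.}
\newblock Optimal Hardy inequality for fractional Laplacians on the integers.
\newblock {\em Ann. Henri Poincar\'e\/} (2023); arXiv:2207.12097.

\bibitem{KPP}
{\sc Keller, M., Pinchover, Y., and Pogorzelski, F.}
\newblock Optimal Hardy inequalities for Schr\"odinger operators on graphs.
\newblock {\em Comm. Math. Phys. 358}, 2 (2018), 767--790.

\bibitem{Muck}
{\sc Muckenhoupt, B.}
\newblock Hardy's inequality with weights.
\newblock {\em Studia Math. 44\/} (1972), 31--38.

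\bibitem{SW-Bir}
{\sc \v Stampach, F., and Waclawek, J.}
\newblock Optimal discrete Hardy--Rellich--Birman inequalities.
\newblock arXiv preprint, 2024.

\bibitem{SW-Toep}
{\sc \v Stampach, F., and Waclawek, J.}
\newblock Optimal fractional discrete Hardy inequalities on the half-line, 2026.
\newblock arXiv:2608.26936.

\bibitem{SW-Dir}
{\sc \v Stampach, F., and Waclawek, J.}
\newblock Optimal Hardy weights for the fractional discrete Dirichlet Laplacian on the half-line, 2026.
\newblock arXiv:2610.31171.

\bibitem{Weidl}
{\sc Weidl, T.}
\newblock Remarks on virtual bound states for semi-bounded operators.
\newblock {\em Comm. Partial Differential Equations 24\/} (1999), 25--60.

\bibitem{Yaf}
{\sc Yafaev, D.}
\newblock Sharp constants in the Hardy-Rellich inequalities.
\newblock {\em J. Funct. Anal. 168}, 1 (1999), 121--144.

\end{thebibliography}
\end{document}
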